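\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf{PP}_{\rho,2}}
\newcommand{\EPP}{\mathbf{EPP}_{\rho,2}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\FB}[1]{\widehat{\mathbf 1}_{B_{#1}}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title{Generic Point Processes Fluctuate Intermittently Below Surface Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

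\begin{abstract}
Bj\"orklund showed that the number variance of a Baire-generic ergodic
point process in $\R^d$ is at most $R^{d-1+o(1)}$ along a sequence of
radii. We prove that in every dimension it falls below surface order:
it is $o(R^{d-1}(\log R)^{-1/40})$ along a sequence. For $d\geq2$ the
radii can be drawn from any prescribed unbounded set. The proof slides
the layers of a lattice so that most of its diffraction moves close to
the zeros of a Bessel function. The same construction shows that the
Beck--Montgomery lower bound for mean square ball discrepancy on the
torus fails at each single radius in every dimension $d\geq2$. In the
opposite direction, for $d\geq2$ every process has variance at least
$cR^{d(d-1)/(d+1)}$ at all large radii.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The number variance of a point process in $\R^d$ is the variance of the
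number of its points in a ball of radius $R$. It has order $R^d$ for the
Poisson process, and a process is \emph{hyperuniform} if it is $o(R^d)$
\cite{TS03}. Randomly translated lattices have variance $O(R^{d-1})$, the
order of the surface area. By a theorem of Beck \cite{Bec87}, in the form
given by Bj\"orklund and Byl\'ehn \cite{BB24}, no translation-invariant
point process of positive intensity has variance $o(R^{d-1})$.

Beck's theorem leaves room for smaller variance along a subsequence of
radii. Parnovski and Sobolev \cite{PS01} showed that a lattice has such a
subsequence exactly when $d\equiv1\pmod4$; see also \cite{CT09,BB24}. In
the other dimensions, a frequency $k$ and its double $2k$ cannot both lie
near zeros of the Fourier transform of a large ball. We know of no earlier
example, in any of those dimensions, of a point process whose variance is
$o(R^{d-1})$ along a subsequence. We show that this behavior is generic in
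every dimension.

We work in the setting of Bj\"orklund \cite{Bjo26}. For $\rho>0$, let $\PP$
consist of the laws of translation-invariant simple point processes in
$\R^d$ of intensity $\rho$ whose counts $N_A$ in bounded Borel sets are
square-integrable. It carries the \emph{local $L^2$ topology}: a sequence
converges if it converges weakly and the second moment of
$N_{[-m/2,m/2)^d}$ converges to that of the limit for each $m\geq1$.
The ergodic laws form a Polish subspace $\EPP$. We write $B_R$ for the
closed ball of radius $R$ about the origin, and
\[
V_\eta(R):=\Var_\eta(N_{B_R}).
\]

\subsection{Variance below surface order}

Following \cite{Bjo26}, a law $\eta\in\EPP$ is \emph{intermittently
hyperuniform} if
\begin{equation}\label{eq:ihyp}
\liminf_{R\to\infty}\frac{V_\eta(R)}{\Vol_d(B_R)^\beta}=0
\quad\Bigl(\beta>\frac{d-1}d\Bigr),
\qquad
\limsup_{R\to\infty}\frac{V_\eta(R)}{\Vol_d(B_R)^\alpha}=\infty
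\quad(\alpha<2).
\end{equation}
Such laws are residual by \cite[Theorem~1]{Bjo26}. Our main theorem
includes the endpoint $\beta=(d-1)/d$ and passes it by a power of the
logarithm.

\begin{maintheorem}[Generic variance]\label{thm:generic}
Let $d\geq2$, let $\mathcal R\subset(1,\infty)$ be unbounded, and let
$\psi$ be a positive function with $\psi(R)=o(R^{2d})$. The laws
$\eta\in\EPP$ satisfying
\begin{equation}\label{eq:main}
\liminf_{\mathcal R\ni R\to\infty}
\frac{V_\eta(R)}{R^{d-1}(\log R)^{-1/40}}=0
\qquad\text{and}\qquad
\limsup_{\mathcal R\ni R\to\infty}\frac{V_\eta(R)}{\psi(R)}=\infty
\end{equation}
form a dense $G_\delta$-subset of $\EPP$. For $d=1$ the same holds with
$\mathcal R=(1,\infty)$.
\end{maintheorem}

With $\psi(R)=R^{2d}/\log R$, condition \eqref{eq:main} implies
\eqref{eq:ihyp}. The new content is the lower limit. The upper limit is
implicit in the proof of \cite[Proposition~3.11]{Bjo26}, and it is optimal
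because ergodic laws satisfy $V_\eta(R)=o(R^{2d})$. By intersection with
the residual set of \cite[Theorem~2]{Bjo26}, a generic process satisfies
\eqref{eq:main} and is also maximally rigid.

The proof of \eqref{eq:ihyp} in \cite{Bjo26} takes place among the factors
of an arbitrary fixed essentially free ergodic action. That approach
cannot reach the endpoint, since every factor of the Poisson process has
$\liminf V_\eta(R)/R^{d-1}>0$; see Remark~\ref{rem:poisson}. We instead
choose the spectrum to suit the radius. Throughout the paper, fix a number
$\kappa$ with
\[
\tfrac1{40}<\kappa<\tfrac1{39}.
\]

\begin{proposition}[Low variance at a prescribed radius]\label{prop:low}
Let $d\geq2$ and let $\mathcal U\subset\EPP$ be open and nonempty. There
is $C_{\mathcal U}<\infty$ such that, for every sufficiently large $R$,
some periodic law $\eta\in\mathcal U$ satisfies
\[
V_\eta(R)\leq C_{\mathcal U}R^{d-1}(\log R)^{-\kappa}.
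\]
\end{proposition}

We have not optimized the exponent of the logarithm.

\subsection{A lower bound at every radius}

Beck's theorem bounds only an upper limit, so it does not restrict how far
Theorem~\ref{thm:generic} could be improved. The next result does.

\begin{maintheorem}[Lower bound]\label{thm:lower}
Let $d\geq2$ and $\eta\in\PP$. Then
\begin{equation}\label{eq:lower}
\liminf_{R\to\infty}\frac{V_\eta(R)}{\Vol_d(B_R)^{(d-1)/(d+1)}}>0.
\end{equation}
If $d\not\equiv1\pmod8$, there is $c_d>0$, depending only on $d$, such that
\begin{equation}\label{eq:lower-uniform}
V_\eta(R)\geq c_d(\rho R^d)^{(d-1)/(d+1)}
\qquad\text{whenever }\rho R^d\geq1.
\end{equation}
\end{maintheorem}

Thus, for $d\geq2$, the lower limit in \eqref{eq:ihyp} vanishes generically
when $\beta\geq(d-1)/d$, and it never vanishes when
$\beta\leq(d-1)/(d+1)$. We do not know what happens between these
exponents.

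\subsection{Discrepancy at a single radius}

For a set $Z$ of $N$ points in $\mathbb T^d=\R^d/\Z^d$ and $0<r\leq1/2$, put
\[
D_r(Z)^2:=\int_{\mathbb T^d}
\bigl|\#(Z\cap(x+B_r))-N\Vol_d(B_r)\bigr|^2\,dx.
\]
Beck and Montgomery proved that the average of $D_r(Z)^2$ over $r$ is at
least $cN^{1-1/d}$. In the plane, Montgomery showed that the two radii
$1/4$ and $1/2$ suffice \cite[Chap.~6]{Mon94}. Bilyk, Mastrianni and
Steinerberger \cite{BMS24} record as open the question whether one of
these radii suffices. They prove that suitable single radii do suffice on
spheres of dimension $d\not\equiv1\pmod4$. On the torus, Brandolini,
Colzani and Travaglini \cite{BCT25} note that averaging is necessary for
$d\equiv1\pmod4$ and leave the other dimensions open. Our construction
settles both questions.

\begin{maintheorem}[One radius does not suffice]\label{thm:torus}
Let $d\geq2$ and $0<r\leq1/2$. For every sufficiently large $N$ there is a
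set $Z\subset\mathbb T^d$ of $N$ points with
\[
D_r(Z)^2\leq N^{1-1/d}(\log N)^{-1/40}.
\]
\end{maintheorem}

In the plane, \eqref{eq:lower-uniform} gives $D_r(Z)^2\geq c_rN^{1/3}$ for
all $Z$ with $N\geq r^{-2}$. Partial results on the single-radius problem
are attributed in \cite{BMS24} to a 1988 paper of Beck. We have not
consulted that paper, and claim no priority for this planar lower bound.

\subsection{Organization}

Section~\ref{sec:prelim} states the facts that we take from the literature
on point processes. Proposition~\ref{prop:low} and
Theorem~\ref{thm:generic} are proved in Section~\ref{sec:generic},
Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and
Theorem~\ref{thm:torus} in Section~\ref{sec:torus}.

\section{Periodic processes and spectra}\label{sec:prelim}

We write $e(x):=e^{2\pi ix}$,
$\widehat f(\xi):=\int f(x)e(-\xi\cdot x)\,dx$, and
\[
\nu:=\frac{d-1}2.
\]
The sum of a function $f$ over the points of a configuration is denoted by
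$S_f$. Unless stated otherwise, the constants $c,C>0$ depend only on $d$.

\subsection{Periodic approximation}

If $P$ is a nonempty locally finite $L\Z^d$-periodic set, let $\eta_P$ be
the law of $P-x$ with $x$ uniform in $[0,L)^d$. We call such laws
\emph{periodic}. They are ergodic, and the intensity of $\eta_P$ is the
density of $P$. Write $V_P:=V_{\eta_P}$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
V_P(R)=\sum_{\xi\in L^{-1}\Z^d\setminus\{0\}}|a_P(\xi)|^2|\FB R(\xi)|^2,
\qquad
a_P(\xi):=L^{-d}\sum_{x\in P/L\Z^d}e(-\xi\cdot x).
\end{equation}
We also have $V_{sP}(sR)=V_P(R)$ for $s>0$.

\begin{proposition}[Bj\"orklund]\label{prop:source}
The spaces $\PP$ and $\EPP$ are Polish, and $\eta\mapsto V_\eta(R)$ is
continuous on $\PP$ for each $R$. The laws $\eta_{s(F+\Z^d)}$, where $s>0$
and $F\subset[0,1)^d$ is a finite set with $\#F=\rho s^d$, are dense in
$\PP$.
\end{proposition}

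The first sentence is \cite[Proposition~2.6]{Bjo26}. The second is
obtained in \cite[Lemma~5.1 and the proof of Proposition~5.2]{Bjo26}.

\subsection{The Bartlett spectrum}

Each $\eta\in\PP$ has a reduced second moment measure $\gamma$ and a
Bartlett spectrum $\sigma$. These are positive translation-bounded
measures on $\R^d$. Simplicity gives $\gamma(\{0\})=\rho$, and for Schwartz
functions $f$,
\begin{equation}\label{eq:bartlett}
\int f\,d\gamma=\rho^2\widehat f(0)+\int\widehat f\,d\sigma,
\qquad
\Var_\eta(S_f)=\int|\widehat f|^2\,d\sigma.
\end{equation}
The variance formula also holds for $f=\mathbf 1_{B_R}$. See
\cite[Secs.~8.1--8.2]{DVJ03} and
\cite[Proposition~2.8 and Lemma~2.9]{Bjo26}. It follows that
\begin{equation}\label{eq:scaling}
K^{-d}\int g(\xi/K)\,d\sigma(\xi)\longrightarrow\rho\int g(\xi)\,d\xi
\qquad(K\to\infty,\ g\in C_c(\R^d)).
\end{equation}
Indeed, it suffices to treat smooth $g$. In that case, take
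$f(x)=\widehat g(-Kx)$ in the first identity of \eqref{eq:bartlett} and use
dominated convergence.

Let $\varsigma_R$ be the uniform probability measure on $\partial B_R$.
For $R|\xi|\geq1$, the classical Bessel asymptotics read
\begin{align}
\FB R(\xi)&=\frac{R^\nu}{\pi|\xi|^{\nu+1}}
\Bigl(\sin\bigl(2\pi R|\xi|-\tfrac{\pi\nu}2\bigr)
+O\bigl((R|\xi|)^{-1}\bigr)\Bigr),\label{eq:ball}\\
\widehat{\varsigma_R}(\xi)&=\frac{a_d}{(R|\xi|)^\nu}
\Bigl(\cos\bigl(2\pi R|\xi|-\tfrac{\pi\nu}2\bigr)
+O\bigl((R|\xi|)^{-1}\bigr)\Bigr),\label{eq:sphere}
\end{align}
with $a_d>0$. Together with the trivial bound for $R|\xi|<1$, this gives
\begin{equation}\label{eq:decay}
|\FB R(\xi)|^2\leq CR^{d-1}|\xi|^{-d-1}\qquad(R>0,\ \xi\neq0).
\end{equation}

\section{Generic variance}\label{sec:generic}

In this section we prove Theorem~\ref{thm:generic}. We cut $\Z^d$ into
parallel slabs, most of them very thick, and slide each slab parallel to
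its faces. This hardly changes the local statistics, but it splits the
atoms of the spectrum into clusters of nearby atoms. Outside a part of
small spectral weight, the lengths of the new frequencies are, as functions
of one parameter, either identical or linearly independent. The
obstruction caused by the pairs $k,2k$ is therefore absent. We choose the
parameter so that the sine in \eqref{eq:ball} nearly vanishes at all these
frequencies at once.

\subsection{Baire reduction}\label{subsec:baire}

For $j\geq1$, define
\begin{align*}
\mathcal L_j&:=\bigcup_{R\in\mathcal R,\ R>j}
\bigl\{\eta\in\EPP:V_\eta(R)<j^{-1}R^{d-1}(\log R)^{-1/40}\bigr\},\\
\mathcal H_j&:=\bigcup_{R\in\mathcal R,\ R>j}
\bigl\{\eta\in\EPP:V_\eta(R)>j\psi(R)\bigr\}.
\end{align*}
These sets are open by Proposition~\ref{prop:source}, and \eqref{eq:main}
holds exactly on $\bigcap_j(\mathcal L_j\cap\mathcal H_j)$. By Baire's
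theorem, it remains to show that each of them is dense.

\subsection{Simultaneous approximation by square roots}

We need a quantitative inhomogeneous approximation theorem. Its proof
starts from a Wronskian, a tool applied to sums of square roots of
polynomials by Kayal and Saha \cite{KS12}.

\begin{lemma}\label{lem:roots}
There is an absolute constant $C_*$ with the following property. Let
$M\geq1$ and $X\geq M+2$ be integers. Let $q_1,\ldots,q_M\in\Z[t]$ be
pairwise nonproportional polynomials of degree two, positive on $\R$, whose
coefficients have absolute value at most $X$. If $L\geq T\geq X^{C_*M^3}$
and $\phi\in\R$, then there is $t\in L^{-1}\Z\cap(0,1/X]$ with
\[
\Bigl|\sin\Bigl(\pi T\sqrt{q_j(t)}-\pi\phi\Bigr)\Bigr|\leq\frac1X
\qquad(1\leq j\leq M).
\]
\end{lemma}

We use two standard estimates for a smooth real function $g$ on a compact
interval $I$. The first is van der Corput's inequality
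\cite[Theorem~2.2]{GK91}: if $|I|\geq1$ and $0<\delta\leq|g''|\leq3\delta$
on $I$, then
\begin{equation}\label{eq:vdc}
\sum_{u\in I\cap\Z}e(g(u))=O\bigl(|I|\delta^{1/2}+\delta^{-1/2}\bigr).
\end{equation}
The second is a sublevel set bound; see \cite{CCW99}. If $k\geq1$ and
$|g^{(k)}|\geq\mu>0$ on $I$, then
\begin{equation}\label{eq:sublevel}
\bigl|\{t\in I:|g(t)|\leq\lambda\}\bigr|\leq2k(\lambda/\mu)^{1/k}.
\end{equation}
Indeed, if this set has measure $m>0$, it contains points $t_0,\ldots,t_k$
with $|t_a-t_b|\geq|a-b|m/k$. The divided difference of $g$ at these points
has modulus at least $\mu/k!$ and at most $\lambda(2k/m)^k/k!$.

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
All implied constants in this proof are absolute. Put $f_j:=\sqrt{q_j}$ and
\[
\mathcal A:=\{h\in\Z^M:0<|h|_\infty\leq X^3\},
\qquad
G_h:=\sum_{j=1}^Mh_jf_j.
\]
Then $\#\mathcal A\leq X^{4M}$. We find an interval on which no $G_h''$ is
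too small, and apply \eqref{eq:vdc} there.

\step{Derivatives.}
The discriminant of $q_j$ is a negative integer, so $1/(4X)\leq q_j\leq3X$
on $[0,1]$. By induction,
\[
f_j^{(i)}=\frac{f_j\,u_{ij}}{(2q_j)^i},
\qquad u_{0j}=1,\qquad
u_{i+1,j}=2q_ju_{ij}'+(1-2i)q_j'u_{ij}.
\]
Thus $u_{ij}\in\Z[t]$ has degree at most $i$, and the absolute values of
its coefficients have sum at most $i!\,(12X)^i$. Consequently
\begin{equation}\label{eq:derivatives}
|f_j^{(i)}|\leq X^{O(i)}\quad\text{on }[0,1]\qquad(1\leq i\leq M+2).
\end{equation}

\step{The Wronskian.}
The function $f_j''$ is a nonzero multiple of $q_j^{-3/2}$. Each $q_j$ has
one root $z_j$ in the upper half-plane, and these roots are distinct
because the $q_j$ are nonproportional. Continue a linear relation among the
functions $q_j^{-3/2}$ analytically towards $z_j$, along a path avoiding
the other roots. Only the $j$th function is unbounded, so its coefficient
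vanishes. Hence $f_1'',\ldots,f_M''$ are linearly independent. Since they
are analytic, their Wronskian
\[
W:=\det\bigl(f_j^{(i)}\bigr)_{2\leq i\leq M+1,\ 1\leq j\leq M}
=\Delta\prod_{j=1}^M\frac{f_j}{(2q_j)^{M+1}},
\qquad
\Delta:=\det\bigl(u_{ij}(2q_j)^{M+1-i}\bigr),
\]
is not identically zero. Here $\Delta\in\Z[t]$ has degree at most $2M^2$.

Put $D:=2X(2M^2+1)$. Some $t_0=a/D$ with $1\leq a\leq2M^2+1$ is not a root
of $\Delta$. Then $0<t_0\leq1/(2X)$ and $|\Delta(t_0)|\geq D^{-2M^2}$, so
$|W(t_0)|\geq X^{-O(M^2)}$. By Cramer's rule and \eqref{eq:derivatives},
the inverse of the Wronskian matrix at $t_0$ has entries of modulus at most
$X^{O(M^2)}$. Each $h\in\mathcal A$ has $|h|_\infty\geq1$, so there is
$i(h)\in\{2,\ldots,M+1\}$ with $|G_h^{(i(h))}(t_0)|\geq X^{-O(M^2)}$.

Let $\mu:=X^{-C_1M^2}$, where $C_1$ is a sufficiently large absolute
constant. Then $\mu\leq1/(4X)$, and \eqref{eq:derivatives} gives, for all
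$h\in\mathcal A$,
\[
|G_h^{(i(h))}|\geq\mu\quad\text{on }J_0:=[t_0,t_0+\mu],
\qquad
|G_h'''|\leq\frac1{2\mu}\quad\text{on }[0,1].
\]

\step{A common interval.}
Put $\lambda:=\mu(\mu X^{-6M})^M$, so that $X^{-O(M^3)}\leq\lambda<\mu$.
The set $\{t\in J_0:|G_h''(t)|\leq\lambda\}$ is empty if $i(h)=2$.
Otherwise, by \eqref{eq:sublevel}, its measure is at most
$2M(\lambda/\mu)^{1/M}=2M\mu X^{-6M}$. The union of these sets over
$h\in\mathcal A$ has measure less than $\mu$. We may therefore choose
$t_1\in J_0$ with $|G_h''(t_1)|>\lambda$ for every $h\in\mathcal A$. On
$J:=[t_1,t_1+\lambda^2]\subset(0,1/X]$, the bound on $G_h'''$ gives
\[
\tfrac12|G_h''(t_1)|\leq|G_h''|\leq\tfrac32|G_h''(t_1)|.
\]

\step{Exponential sums.}
Let $\mathcal T:=J\cap L^{-1}\Z$. If $C_*$ is large, then $L\lambda^2\geq2$
and $\#\mathcal T\geq L\lambda^2/2$. Apply \eqref{eq:vdc} to
$g(u)=TG_h(u/L)$ on $LJ$, with $\delta=T|G_h''(t_1)|/(2L^2)$. Since
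$L\geq T$, we have $T\lambda/(2L^2)\leq\delta\leq X^{O(1)}/T$. Hence
\begin{equation}\label{eq:weyl}
\Bigl|\frac1{\#\mathcal T}\sum_{t\in\mathcal T}e(TG_h(t))\Bigr|
\leq X^{O(M^3)}T^{-1/2}\qquad(h\in\mathcal A).
\end{equation}
Let $\mathcal F(y):=\sum_{|a|<X^3}(1-|a|X^{-3})e(ay)\geq0$ be the Fej\'er
kernel, and put
\[
\Psi(y):=\Bigl(X^{-2}-\sum_{j=1}^M\sin^2(\pi y_j)\Bigr)
\prod_{j=1}^M\mathcal F(y_j)\qquad(y\in\R^M).
\]
Its Fourier coefficients are supported in $\mathcal A\cup\{0\}$ and have
modulus at most $M+1$. The constant coefficient is
$X^{-2}-M/(2X^3)\geq1/(2X^2)$. By \eqref{eq:weyl}, the mean of
$\Psi\bigl((Tf_j(t)-\phi)_j\bigr)$ over $t\in\mathcal T$ is at least
$1/(2X^2)-X^{O(M^3)}T^{-1/2}$. This is positive if $C_*$ is large. Any $t$
at which $\Psi$ is positive has the required property.
\end{proof}

\subsection{Low-variance approximation}

We now carry out the construction for one periodic set.
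Proposition~\ref{prop:low} will follow by density.

\begin{proposition}[Sliding layers]\label{prop:slide}
Let $d\geq2$ and let $F\subset[0,1)^d$ be finite and nonempty. For every
sufficiently large $R$ and every integer $L\geq2R$, there is an
$L\Z^d$-periodic set $P_{R,L}$ of density $\#F$ such that
\begin{equation}\label{eq:slide}
V_{P_{R,L}}(R)\leq C(\#F)^2R^{d-1}(\log R)^{-\kappa}.
\end{equation}
Moreover, for each $s>0$ and any choice of $L=L(R)\geq2R$, the laws
$\eta_{sP_{R,L}}$ converge to $\eta_{s(F+\Z^d)}$ in the local $L^2$
topology as $R\to\infty$.
\end{proposition}

Displaced layers, and the resulting spread of diffraction along lines, are
classical in crystallography \cite{HT42}. Our task is to concentrate the
diffraction on few frequencies with nonproportional length functions.

The parameters are
\begin{equation}\label{eq:parameters}
\begin{gathered}
K:=\lfloor(\log R)^\kappa\rfloor,\qquad
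n:=\Bigl\lceil\frac{\log K}{\log(5/3)}\Bigr\rceil,\qquad
Q:=K^7,\qquad X:=Q^{3n},\\
w:=(K,1,0,\ldots,0),\qquad
\ell(m):=\sum_{i=1}^nm_iQ^{i-1}\quad(m\in\Z^n).
\end{gathered}
\end{equation}
We assume that $R$ is large in terms of $d$ and $\kappa$. Note that $Q^n$
grows faster than every power of $K$. Also $\R w\cap\Z^d=\Z w$ and
$K<|w|\leq2K$.

\subsubsection{The random layered set}

Let $t\in L^{-1}\Z\cap(0,1/X]$; its value will be chosen below. Then
\begin{equation}\label{eq:slow}
\sum_{i=1}^ntQ^{i-1}\leq Q^{-2n}.
\end{equation}
Take independent uniform variables $\vartheta_1,\ldots,\vartheta_n$ in
$[0,1)$, and give each integer $j$ the colour
\[
\chi(j):=\bigl(\lfloor2(jtQ^{i-1}+\vartheta_i)\rfloor\bmod2\bigr)_{i=1}^n
\in\{0,1\}^n.
\]
This colouring has period $L$. The group $\Gamma:=w^\perp\cap\Z^d$ is a
lattice in the hyperplane $w^\perp$. For each $b\in\{0,1\}^n$, choose $v_b$
uniformly in a fundamental parallelepiped of $\Gamma$, independently of
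each other and of the $\vartheta_i$. Define
\[
\Lambda:=\{z+v_{\chi(w\cdot z)}:z\in\Z^d\}.
\]
Each layer $\{z\in\Z^d:w\cdot z=j\}$ is translated within its own
hyperplane. Thus no points collide, and $\Lambda$ is $L\Z^d$-periodic of
density one.

Define probability weights on $\Z$ and on $\Z^n$ by
\[
p_1(j):=\begin{cases}
1/2,&j=0,\\
2/(\pi j)^2,&j\text{ odd},\\
0,&\text{otherwise},
\end{cases}
\qquad\qquad
p(m):=\prod_{i=1}^np_1(m_i).
\]

\begin{lemma}[Expected variance]\label{lem:expected}
We have
\begin{equation}\label{eq:expected}
\E V_\Lambda(R)=\sum_{k\in\Z w\setminus\{0\}}|\FB R(k)|^2
+\sum_{m\in\Z^n}p(m)\sum_{k\in\Z^d\setminus\Z w}
\bigl|\FB R(k+t\ell(m)w)\bigr|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $\vartheta$ uniform in $[0,1)$, the integers
$\lfloor2\vartheta\rfloor$ and $\lfloor2(\vartheta+y)\rfloor$ have the same
parity with probability
$1-2\operatorname{dist}(y,\Z)=\sum_jp_1(j)e(jy)$. Therefore
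\begin{equation}\label{eq:same-colour}
\mathbb P\{\chi(j)=\chi(j')\}=\sum_mp(m)\,e\bigl((j-j')t\ell(m)\bigr).
\end{equation}
For $\xi\in L^{-1}\Z^d$,
\[
a_\Lambda(\xi)=L^{-d}\sum_{z\in\Z^d/L\Z^d}
e(-\xi\cdot z)\,e(-\xi\cdot v_{\chi(w\cdot z)}).
\]
If $\xi\in\R w$, this equals $\mathbf 1_{\Z^d}(\xi)$. We claim that
\begin{equation}\label{eq:amplitude}
\E|a_\Lambda(\xi)|^2=\sum_mp(m)\mathbf 1_{\Z^d}(\xi-t\ell(m)w)
\qquad(\xi\notin\R w).
\end{equation}

Suppose first that $\xi\cdot z_0\notin\Z$ for some $z_0\in\Gamma$. Then the
right side vanishes. So does $a_\Lambda(\xi)$, as the substitution
$z\mapsto z+z_0$ shows. Otherwise, $v\mapsto e(\xi\cdot v)$ is a character
of $w^\perp/\Gamma$, and it is nontrivial because $\xi\notin\R w$. Hence
$\E\,e(\xi\cdot(v_b-v_{b'}))$ equals $1$ for $b=b'$ and $0$ for $b\neq b'$.
It follows that
\[
\E|a_\Lambda(\xi)|^2=L^{-2d}\sum_{z,z'}e(-\xi\cdot(z-z'))\,
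\mathbb P\{\chi(w\cdot z)=\chi(w\cdot z')\}.
\]
Now \eqref{eq:same-colour} and orthogonality give \eqref{eq:amplitude},
since $t\ell(m)w\in L^{-1}\Z^d$. Substitution in \eqref{eq:parseval}
finishes the proof.
\end{proof}

\subsubsection{The frequencies carrying most of the weight}

Set
\[
\mathcal S:=\{m\in\Z^n:p(m)\geq K^{-9}
\text{ and }|m_i|=1\text{ for some }i\}.
\]
The first condition makes $\mathcal S$ small. The second prevents two of
its elements from being proportional, except by a factor $\pm1$.

\begin{lemma}\label{lem:weight}
We have $\#\mathcal S\leq K^9$ and $\sum_{m\notin\mathcal S}p(m)\leq4/K$.
Every $m\in\mathcal S$ satisfies $|m|_\infty\leq K^5$.
\end{lemma}

\begin{proof}
The first assertion holds because $p$ has total mass one. The last holds
because $p(m)\leq|m|_\infty^{-2}$ for $m\neq0$. The vectors with no
coordinate $\pm1$ have total weight $(1-4/\pi^2)^n\leq(3/5)^n\leq1/K$.
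Comparison with an integral gives
$\sum_{j>0\text{ odd}}j^{-4/3}\leq5/2$, so
\[
\sum_jp_1(j)^{2/3}\leq2^{-2/3}+5(2/\pi^2)^{2/3}<2.4<(5/3)^2.
\]
Since $(5/3)^n\leq5K/3$, we obtain
\[
\sum_{p(m)<K^{-9}}p(m)\leq K^{-3}\sum_mp(m)^{2/3}
\leq K^{-3}(5/3)^{2n}\leq3/K.\qedhere
\]
\end{proof}

\begin{lemma}[Choice of the parameter]\label{lem:choice}
There is $t\in L^{-1}\Z\cap(0,1/X]$ such that
\[
\Bigl|\sin\Bigl(2\pi R\,|k+t\ell(m)w|-\frac{\pi\nu}2\Bigr)\Bigr|\leq\frac1X
\qquad(k\in\Z^d,\ 0<|k|\leq K,\ m\in\mathcal S).
\]
\end{lemma}

\begin{proof}
If $u\in\Z^n$ satisfies $|u|_\infty<Q$ and $\ell(u)=0$, then $u=0$, since
its first nonzero coordinate would be divisible by $Q$. For
$m\in\mathcal S$ we thus have $0<|\ell(m)|\leq Q^n$.

For $k,m$ as in the statement, consider the integer polynomial
\[
q_{k,m}(t):=|k+t\ell(m)w|^2
=|k|^2+2(k\cdot w)\ell(m)\,t+|w|^2\ell(m)^2\,t^2.
\]
It has degree two, and its coefficients have absolute value at most
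$4K^2Q^{2n}\leq X$. It is positive on $\R$ because $0<|k|<|w|$ implies
$k\notin\R w$. It is determined by the triple $(|k|^2,k\cdot w,m)$. The
number $M$ of distinct polynomials therefore satisfies
\[
1\leq M\leq K^2(4K^2+1)K^9\leq5K^{13}.
\]

We check that proportional polynomials in this family coincide. Suppose
$q_{k,m}=\tau q_{k',m'}$, and write $\ell(m)/\ell(m')=a/b$ in lowest terms.
The leading and constant coefficients give
\[
\tau=\frac{a^2}{b^2}=\frac{|k|^2}{|k'|^2}.
\]
Hence $a^2$ divides $|k|^2$ and $b^2$ divides $|k'|^2$, so $|a|,|b|\leq K$.
The vector $u:=bm-am'$ has $\ell(u)=0$ and $|u|_\infty\leq2K^6<Q$. Thus
$bm=am'$. Since both $m$ and $m'$ have a coordinate $\pm1$, the integers
$a$ and $b$ divide each other, and $\tau=1$.

Finally, $X\geq M+2$ and
\[
M^3\log X=O\bigl(K^{39}(\log K)^2\bigr)=o(\log R),
\]
because $39\kappa<1$. For large $R$, Lemma~\ref{lem:roots} therefore
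applies with $T=2R$ and $\phi=\nu/2$.
\end{proof}

\subsubsection{Variance and local statistics}

\begin{proof}[Proof of Proposition~\ref{prop:slide}]
Take $t$ from Lemma~\ref{lem:choice}.

\step{The variance of $\Lambda$.}
We show that
\begin{equation}\label{eq:mean-bound}
\E V_\Lambda(R)\leq CR^{d-1}/K.
\end{equation}
By \eqref{eq:decay}, the first sum in \eqref{eq:expected} is at most
$CR^{d-1}K^{-d-1}$. In the second sum, write $\xi:=k+t\ell(m)w$.

Consider first the terms with $|m|_\infty>Q^n$. These $m$ have total weight
at most $nQ^{-n}$. For $k\notin\Z w$, the integer
$|k|^2|w|^2-(k\cdot w)^2$ is positive, so
$|\xi|\geq\operatorname{dist}(k,\R w)\geq1/(2K)$. For fixed $m$ the points
$\xi$ are $1$-separated, whence $\sum_k|\xi|^{-d-1}\leq CK^{d+1}$. These
terms therefore contribute at most
$CR^{d-1}K^{d+1}nQ^{-n}\leq CR^{d-1}/K$.

If $|m|_\infty\leq Q^n$, then \eqref{eq:slow} gives
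$|\xi-k|\leq2KQ^{-n}\leq1/2$, and so $|\xi|\geq|k|/2$. By \eqref{eq:decay},
the terms with $|k|>K$ contribute at most $CR^{d-1}/K$. The terms with
$m\notin\mathcal S$ obey the same bound, by Lemma~\ref{lem:weight}. In each
remaining term, $0<|k|\leq K$ and $m\in\mathcal S$. There \eqref{eq:ball}
and Lemma~\ref{lem:choice} give
\[
|\FB R(\xi)|^2\leq CR^{d-1}|k|^{-d-1}(X^{-2}+R^{-2}).
\]
Summing these bounds proves \eqref{eq:mean-bound}.

\step{Definition of $P_{R,L}$.}
If $x+\Lambda$ meets $x'+\Lambda$ for distinct $x,x'\in F$, then
$v_b-v_{b'}\in x'-x+\Z^d$ for some colours $b,b'$. This is impossible when
$b=b'$. When $b\neq b'$ it has probability zero, because
$\dim w^\perp\geq1$. We can thus fix a sample for which the translates
$x+\Lambda$, $x\in F$, are disjoint and $V_\Lambda(R)\leq CR^{d-1}/K$. Put
$P=P_{R,L}:=F+\Lambda$. This set has density $\#F$. The triangle inequality
in $L^2([0,L)^d)$ gives $V_P(R)\leq(\#F)^2V_\Lambda(R)$, which proves
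\eqref{eq:slide}.

\step{Local convergence.}
Put $P_0:=F+\Z^d$. Let $G$ be either $e^{-S_f}$ with
$0\leq f\in C_c(\R^d)$, or $N_A^2$ with $A$ a bounded cube. This family is
invariant under dilations, and Laplace functionals determine weak
convergence. It therefore suffices to prove that
$\int G\,d\eta_P\to\int G\,d\eta_{P_0}$.

For a configuration $Y$, define
\[
\overline G(Y):=\int_{[0,1)^d}G(Y-u)\,du.
\]
The functions $G$ and $\overline G$ have the same integral under every
invariant law. On each translate of $P_0$, the function $\overline G$
equals $\int G\,d\eta_{P_0}$. Choose $r\geq1$, depending only on $G$ and
$d$, so that $\overline G(P-x)$ is determined by $\Lambda\cap(x+B_r)$.

Let $E$ be the set of $x\in[0,L)^d$ for which $\chi$ is nonconstant on the
integers within distance $r|w|$ of $w\cdot x$. If $x\notin E$, then
$\Lambda$ agrees on $x+B_r$ with a single translate of $\Z^d$. Hence
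$\overline G(P-x)=\int G\,d\eta_{P_0}$ for such $x$.

The $i$th coordinate of $\chi$ changes at most $2LtQ^{i-1}$ times in a
period. By \eqref{eq:slow}, the colour changes at most $2LQ^{-2n}$ times in
a period. For $x$ uniform in $[0,L)^d$, the number $w\cdot x$ is uniform
modulo $L$, so
\[
L^{-d}\Vol_d(E)\leq8rKQ^{-2n}.
\]
Finally, $P$ is contained in a union of $2^n$ translates of $P_0$. Thus
$0\leq\overline G(P-x)\leq C_{G,F}4^n$ for all $x$, and
\[
\Bigl|\int G\,d\eta_P-\int G\,d\eta_{P_0}\Bigr|
\leq C'_{G,F}4^nKQ^{-2n}\longrightarrow0\qquad(R\to\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By Proposition~\ref{prop:source}, $\mathcal U$ contains a law
$\eta_{s(F+\Z^d)}$. Put $P:=sP_{R/s,\lceil2R/s\rceil}$, a periodic set of
density $\rho$. For all large $R$, Proposition~\ref{prop:slide} gives
$\eta_P\in\mathcal U$ and
$V_P(R)\leq C(\#F)^2(R/s)^{d-1}(\log(R/s))^{-\kappa}$.
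\end{proof}

\subsection{High-variance approximation}

As in \cite{Bjo26}, large variance comes from empty balls that occur with a
small fixed probability. Since we do not fix the action, we can obtain them
from a mixture of laws.

\begin{lemma}\label{lem:high}
For $d\geq1$, each $\mathcal H_j$ is dense in $\EPP$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset\PP$ be an open neighbourhood of an ergodic law
$\eta$. Let $\eta'\in\PP$ be the equal mixture of the empty configuration
and the Poisson process of intensity $2\rho$. Fix $\delta>0$ so small that
$\eta_\delta:=(1-\delta)\eta+\delta\eta'$ lies in $\mathcal U$. For a
sufficiently large $R\in\mathcal R$ with $R>j$,
\[
V_{\eta_\delta}(R)\geq\tfrac12\delta\rho^2\Vol_d(B_R)^2>j\psi(R).
\]
The open set $\{\zeta\in\mathcal U:V_\zeta(R)>j\psi(R)\}$ is thus nonempty.
By Proposition~\ref{prop:source} it contains a periodic law, which belongs
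to $\mathcal H_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Subsection~\ref{subsec:baire} and Lemma~\ref{lem:high}, only the density
of $\mathcal L_j$ remains. For $d\geq2$ it follows from
Proposition~\ref{prop:low}, since $\kappa>1/40$. For $d=1$, a periodic set
$P$ has $V_P(R)=0$ whenever $2R$ is a multiple of its period. Every
periodic law of intensity $\rho$ therefore lies in $\mathcal L_j$.
\end{proof}

\begin{remark}\label{rem:one-mod-four}
When $d\equiv1\pmod4$ and $\mathcal R=(1,\infty)$, sliding is unnecessary,
and the argument of \cite{PS01} allows any exponent below $1/2$ in place of
$1/40$. Indeed, Dirichlet's theorem gives an integer $1\leq T\leq K^{K^2}$
with $\operatorname{dist}(T\sqrt j,\Z)\leq1/K$ for $1\leq j\leq K^2$. The
case $j=2$ forces $T\geq cK$. Since $\nu/2$ is an integer, \eqref{eq:ball}
gives $V_{F+\Z^d}(T/2)\leq C_FT^{d-1}/K$.
\end{remark}

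\begin{remark}[Fixed actions]\label{rem:poisson}
Let $\eta\in\PP$ be an equivariant factor of a Poisson process. The Poisson
action has absolutely continuous spectrum on the orthogonal complement of
the constants, so $\sigma$ is absolutely continuous. By \eqref{eq:scaling},
it gives positive mass to some compact annulus $A$ not containing the
origin. The Riemann--Lebesgue lemma in the radial variable and
\eqref{eq:ball} yield
\[
\liminf_{R\to\infty}\frac{V_\eta(R)}{R^{d-1}}
\geq\frac1{2\pi^2}\int_A|\xi|^{-d-1}\,d\sigma(\xi)>0.
\]
Hence the fixed-action result \cite[Proposition~1.3]{Bjo26} does not extend
to $\beta=(d-1)/d$.
\end{remark}

\section{Lower bounds at every radius}\label{sec:lower}

In this section $d\geq2$, so $\nu>0$. If $V_\eta(R)$ is small, then
$\sigma$ concentrates near the zeros of $\FB R$. This forces $\gamma$ to
oscillate near the spheres whose radii are multiples of $2R$. We prove
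Theorem~\ref{thm:lower} by comparing these oscillations with the
positivity of $\gamma$. The use of positivity follows the
Cassels--Montgomery method \cite[Chaps.~5--6]{Mon94}, here applied to test
functions concentrated near spheres.

\subsection{Positivity on spheres}

Fix a radial Schwartz function $\varphi\geq0$ of integral one such that
$\Phi:=\widehat\varphi$ is nonnegative and supported in $B_1$. Then
$\Phi\leq1$ and $\varphi(0)>0$. Put $\varphi_K(x):=K^d\varphi(Kx)$. For
$K\geq A\geq1$, define a finite measure, an error function and phases by
\begin{gather*}
d\sigma_{A,K}(\xi):=\mathbf 1_{\{|\xi|\geq A\}}\Phi(\xi/K)|\xi|^{-\nu}
\,d\sigma(\xi),\\
Y_R(\xi):=R^{-\nu}|\xi|^{\nu+1}|\FB R(\xi)|+(R|\xi|)^{-1},
\qquad
\alpha_l:=(2l-1)\frac{\pi\nu}2.
\end{gather*}

\begin{lemma}\label{lem:positivity}
For $R\geq1$, $l\in\{1,2,3,4\}$ and $s\geq-R$,
\[
-\int\cos(2\pi s|\xi|+\alpha_l)\,d\sigma_{A,K}(\xi)
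\leq C(2lR+s)^\nu\bigl(\rho^2+\sigma(B_A)\bigr)+C\int Y_R\,d\sigma_{A,K}.
\]
\end{lemma}

\begin{proof}
Put $u:=2lR+s\geq R$. By \eqref{eq:bartlett},
\[
0\leq\int\varphi_K*\varsigma_u\,d\gamma
\leq\rho^2+\sigma(B_A)
+\int_{|\xi|\geq A}\Phi(\xi/K)\,\widehat{\varsigma_u}(\xi)\,d\sigma(\xi).
\]
For $|\xi|\geq1$, let $y:=2\pi R|\xi|-\pi\nu/2$. Then \eqref{eq:ball} gives
$|\sin y|\leq CY_R(\xi)$. Moreover,
\[
2\pi u|\xi|-\frac{\pi\nu}2=2ly+2\pi s|\xi|+\alpha_l,
\qquad
|e^{2ily}-1|\leq2l|\sin y|.
\]
Hence \eqref{eq:sphere} becomes
\[
\widehat{\varsigma_u}(\xi)=a_d(u|\xi|)^{-\nu}
\bigl(\cos(2\pi s|\xi|+\alpha_l)+O(Y_R(\xi))\bigr).
\]
Substitute this in the first inequality and multiply by $u^\nu/a_d$.
\end{proof}

\subsection{A fixed process}

\begin{proof}[Proof of \eqref{eq:lower}]
In this proof, constants may depend on $\eta$. If \eqref{eq:lower} fails,
there are sequences $R\to\infty$ and $0<\varepsilon\to0$ along which
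\[
V_\eta(R)\leq\varepsilon R^{d-1}R^{-\nu/(\nu+1)}.
\]
Put $K:=\varepsilon^{-1/2}R^{\nu/(\nu+1)}$. Then $K\to\infty$, and
\[
R^\nu K^{-\nu-1}\longrightarrow0,
\qquad
KV_\eta(R)R^{1-d}\longrightarrow0.
\]
Translation boundedness gives, for $x\geq1$,
\begin{equation}\label{eq:growth}
\sigma(B_x)\leq Cx^d,
\qquad
\int_{1\leq|\xi|\leq x}|\xi|^{-\nu}\,d\sigma\leq Cx^{\nu+1}.
\end{equation}
By Cauchy--Schwarz,
\[
K^{-\nu-1}\int Y_R\,d\sigma_{1,K}
\leq C\bigl(KV_\eta(R)R^{1-d}\bigr)^{1/2}+C/R\longrightarrow0.
\]

Fix $y\in\R$. Apply Lemma~\ref{lem:positivity} with $A=l=1$ and $s=y/K$,
and divide by $K^{\nu+1}$. The right side tends to zero. On the left we
pass to the limit by \eqref{eq:scaling}. The singularity at the origin is
harmless, since by \eqref{eq:growth} the region $|\xi|\leq\delta K$
contributes $O(\delta^{\nu+1})$. In polar coordinates, with $\Phi$ regarded
as a function of the radius, we obtain
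\[
\int_0^1\Phi(r)r^\nu\cos(2\pi yr+\alpha_1)\,dr\geq0\qquad(y\in\R).
\]
Thus the continuous, compactly supported function
$g(r):=\Phi(|r|)|r|^\nu e^{i\alpha_1\operatorname{sgn}r}$ on $\R$ has a
nonnegative Fourier transform. This implies $|g|\leq g(0)=0$, a
contradiction.
\end{proof}

\subsection{A bound uniform in the process}

Here we may not use \eqref{eq:growth}, whose constant depends on $\eta$. We
instead average over $s$ so that the integrand in
Lemma~\ref{lem:positivity} has one sign.

\begin{proof}[Proof of \eqref{eq:lower-uniform}]
After a dilation, we may assume $R=1$ and $\rho\geq1$. Write
$V:=V_\eta(1)$. For $A\geq1$, choose a smooth $f\geq0$ supported in $B_1$
with $|\widehat f|\geq1$ on $B_A$. Since
$0\leq S_f\leq\|f\|_\infty N_{B_1}$,
\begin{equation}\label{eq:low-frequency}
\sigma(B_A)\leq\Var_\eta(S_f)\leq C_A(\rho^2+V).
\end{equation}

\step{Averaging over spheres.}
We have $\alpha_l=(2l-1)(d-1)\pi/4$ and $d\not\equiv1\pmod8$. Some
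$l\in\{1,2,3,4\}$ therefore has $\alpha_l\in\{\pi/2,3\pi/4,\pi\}$ modulo
$2\pi$. For $d=2$ this value is $3\pi/4$. For $\tau\geq1$, the gamma
density $(2\tau/s)^{1/2}e^{-2\pi\tau s}$ on $s>0$ gives $e(sr)$ the mean
$(1-ir/\tau)^{-1/2}$. The mean of $-\cos(2\pi sr+\alpha_l)$ is thus
$b(r/\tau)$, where
\[
b(x):=-(1+x^2)^{-1/4}\cos\bigl(\alpha_l+\tfrac12\arctan x\bigr).
\]
The choice of $l$ gives
\begin{equation}\label{eq:b}
b(x)\geq cx^{-1/2}\quad(x\geq1),
\qquad
b(x)\geq c\max\{x,x^\nu\}\quad(0<x\leq1).
\end{equation}
For the second bound, note that $\nu\geq1$ if $d\geq3$, while $b\geq c$ on
$(0,1]$ if $d=2$. The mean of $(2l+s)^\nu$ is bounded uniformly in
$\tau\geq1$. Average Lemma~\ref{lem:positivity} with $\tau=1$ and with
$\tau=K$, and add the results:
\begin{equation}\label{eq:averaged}
\int\bigl(b(|\xi|)+b(|\xi|/K)\bigr)\,d\sigma_{A,K}
\leq C_0\bigl(\rho^2+\sigma(B_A)\bigr)+C_0\int Y_1\,d\sigma_{A,K}.
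\end{equation}
The constant $C_0$ depends only on $d$.

\step{Absorbing the error.}
By \eqref{eq:b}, we can fix $A=A(d)$ so that $b(r)\geq C_0/r$ for
$r\geq A$. For $A\leq|\xi|\leq K$, the arithmetic--geometric mean
inequality and \eqref{eq:b} give
\[
C_0Y_1(\xi)\leq b(|\xi|)+\tfrac12b(|\xi|/K)+CK|\xi|^d|\FB1(\xi)|^2.
\]
Insert this in \eqref{eq:averaged}. Using \eqref{eq:low-frequency} and
$b(|\xi|/K)\geq c(|\xi|/K)^\nu$, we get
\[
K^{-\nu}\int\Phi(\xi/K)\,d\sigma(\xi)\leq C(\rho^2+K^{\nu+2}V).
\]
On the other hand, $\gamma(\{0\})=\rho$ and \eqref{eq:bartlett} give
\[
\rho K^d\varphi(0)\leq\int\varphi_K\,d\gamma
=\rho^2+\int\Phi(\xi/K)\,d\sigma(\xi).
\]
Consequently $\rho K^{\nu+1}\leq C_2(\rho^2+K^{\nu+2}V)$ for all $K\geq A$,
where we may assume $C_2\geq A^{\nu+1}$. The choice
$K:=(2C_2\rho)^{1/(\nu+1)}$ yields
\[
V\geq\frac{\rho}{2C_2K}=c_d\,\rho^{(d-1)/(d+1)}.\qedhere
\]
\end{proof}

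\section{Point sets in the torus}\label{sec:torus}

Proposition~\ref{prop:slide} allows the period to be as small as the
diameter of the ball. This gives Theorem~\ref{thm:torus} when $N$ is a
$d$th power, and other values of $N$ need only a small correction.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Put $L:=\lfloor N^{1/d}\rfloor$ and $R:=rL$, so that $L\geq2R$. Apply
Proposition~\ref{prop:slide} with $F=\{0\}$, and let $Z_0$ be the image of
$L^{-1}P_{R,L}$ in $\mathbb T^d$. It has $L^d$ points, and
\[
D_r(Z_0)^2=V_{P_{R,L}}(R)\leq C_{d,r}N^{1-1/d}(\log N)^{-\kappa}.
\]

There remain $N_1:=N-L^d=O(N^{1-1/d})$ points to place. Suppose $N_1>0$,
and put $L_1:=\lfloor N_1^{1/d}\rfloor$. Let $Z_1$ be a translate of the
grid $L_1^{-1}\Z^d/\Z^d$ disjoint from $Z_0$. By \eqref{eq:parseval} and
\eqref{eq:decay}, $D_r(Z_1)^2\leq CL_1^{d-1}$. Choose the last
$N_2:=N_1-L_1^d=O(L_1^{d-1})$ points independently and uniformly. Almost
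surely they are distinct and avoid $Z_0\cup Z_1$, and their expected
squared discrepancy is at most $N_2$. Fix such a sample $Z_2$ with
$D_r(Z_2)^2\leq N_2$.

The quantity $D_r$ is subadditive under disjoint unions. Hence
$Z:=Z_0\cup Z_1\cup Z_2$ satisfies
\[
D_r(Z)^2\leq C_{d,r}
\bigl(N^{1-1/d}(\log N)^{-\kappa}+N^{(1-1/d)^2}\bigr).
\]
Since $\kappa>1/40$, the asserted bound holds for all large $N$.
\end{proof}

\section*{Use of AI tools}

This paper was written by Claude (Anthropic). Its proofs have not been
refereed or formally verified.

\end{document}
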